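\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\intd}{\int_{\mathbb{R}^d}}
\newcommand{\intt}{\int_0^T}

\title{Regularity and uniqueness for the degenerate drift-diffusion equations of Consensus-Based Optimization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by Consensus-Based Optimization (CBO), Fornasier and Sun studied linear drift-diffusion equations whose diffusion coefficient may vanish and may grow exponentially. Their main theorem provides classical solutions with Sobolev estimates of every order and, under a further assumption, weighted estimates and uniqueness among measures.

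We give a short, self-contained proof. The equations are placed in a class of operators that is stable under taking adjoints, saturating the coefficients, and conjugating by a weight. A single unweighted existence result for this class then yields the whole theorem, and one of the original assumptions is not needed. One clause of the original statement, a weighted bound on the undifferentiated solution, is false as printed. We give an explicit counterexample and prove that clause under the matching condition on the data.
\end{abstract}

\tableofcontents

\section{Introduction}

Consensus-Based Optimization \cite{PTTM} searches for a global minimizer of a nonconvex function $f$ without using derivatives. A swarm of particles drifts toward a weighted mean of its positions, and each particle receives noise proportional to its distance from that mean. For many particles the law of the swarm is governed by
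\begin{equation}\label{eq:cbo}
\partial_t\rho=\lambda\dv\big((v-v_\alpha(\rho_t))\rho\big)+\frac{\sigma^2}{2}\Delta\big(|v-v_\alpha(\rho_t)|^2\rho\big),
\qquad
v_\alpha(\rho_t)=\frac{\int ve^{-\alpha f}\,d\rho_t}{\int e^{-\alpha f}\,d\rho_t},
\end{equation}
and the convergence theory of \cite{CCTT,FKR} is built on this equation. Its diffusion vanishes at the consensus point and is unbounded at infinity. To show that solutions are nevertheless smooth, Fornasier and Sun \cite{FS} established a general theorem on linear equations with a diffusion coefficient $G\geq0$ and a drift dominated by $\sqrt G$.

Their proof truncates the coefficients by a radial extension and two cutoffs, which requires a geometric assumption on $G$ and the multivariate Fa\`a di Bruno formula. It then passes to two successive limits in a Galerkin scheme on growing tori. The weighted bounds come from a second, longer hierarchy of energy estimates. Uniqueness uses trace estimates on large cubes and a doubly mollified dual problem.

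In this paper we replace these constructions by three algebraic operations, all of which preserve one class of operators (Lemma~\ref{lem:stable}).
\begin{itemize}
\item \emph{Saturation.} Multiplying every coefficient by $n/(n+G)$ makes the coefficients bounded. Existence follows from a single limit on $\R^d$, without the geometric assumption.
\item \emph{Conjugation.} For a suitable weight $W$, the product $W\rho$ solves an equation of the same class. The weighted estimates are therefore instances of the unweighted one.
\item \emph{Adjunction.} The dual equation also belongs to the class. Its solutions are test functions, and they determine a measure solution at every time.
\end{itemize}
Apart from these operations, the proof uses one energy inequality, Picard iteration, Gr\"onwall's lemma, Sobolev embedding and the Arzel\`a--Ascoli theorem. No existence or regularity theorem for parabolic equations is invoked.

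One point of the statement has to be corrected. The theorem in \cite{FS} asserts that $G^{3}|\nabla^m\rho|^2$ is integrable in space and time for all $m\geq0$. The estimates there give this for $m\geq1$, and for $m=0$ it is false (Section~\ref{sec:counter}). We prove every other assertion as stated, and we prove the case $m=0$ when the data have the corresponding integrability.

Several ingredients are not new. The energy inequality is a condensed form of the one in \cite[Section 3.1]{FS}. Estimates of this type go back to Ole\u{\i}nik \cite{OR}; see \cite{GGK} for a modern treatment with bounded coefficients. Approximation by a Fourier cutoff is Friedrichs' method \cite[Chapter 4]{BCD}. Uniqueness by duality is Holmgren's principle and is also used in \cite{FS}. Conjugation by a weight is a standard device, and weighted Sobolev spaces were used for degenerate equations with growing coefficients by Gy\"ongy and Krylov \cite{GK}. Our contribution is to choose the class and the saturation so that these tools suffice.

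Among related works, Wang, Li and Huang \cite{WLH} construct weak and $H^2$ solutions of \eqref{eq:cbo} by regularization, Li and Huang \cite{LH} treat anisotropic noise, and Sun \cite{Sun} proves smoothing and positivity for measure initial data. These papers concern the quadratic diffusion of CBO. We know of no proof of the general theorem other than the original one.

\paragraph{Notations.} We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^d)$. The array of all spatial derivatives of order $k$ is $\nabla^ku$. We set $\|u\|_{H^m}^2=\sum_{k\leq m}\|\nabla^ku\|^2$ and $H^\infty=\bigcap_mH^m(\R^d)$. Constants $C$ may change from line to line.

A function on $\R^d\times[0,T]$ is \emph{regular} if it is smooth in $v$ and all $\nabla^ku$, $k\geq0$, are continuous in $(v,t)$. The space $\X$ consists of the regular $u$ with $\sup_t\|u(t)\|_{H^m}<\infty$ for every $m$. For a positive function $M$ we borrow the notation of symbol classes:
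\[
S(M):=\{h\text{ regular}:\ |\nabla^kh|\leq C_kM\text{ on }\R^d\times[0,T]\text{ for every }k\geq0\}.
\]
The Leibniz rule gives
\begin{equation}\label{eq:rules}
S(M)\,S(M')\subset S(MM'),\qquad S(1)\,\X\subset\X,\qquad 0<h\in S(h)\ \Longrightarrow\ 1/h\in S(1/h).
\end{equation}
For the last rule, differentiate $h\cdot(1/h)=1$ and use induction on the order. In each rule the constants of the conclusion depend only on $d$ and on those of the hypothesis.

\section{Main Results}

We state the theorem, list its assumptions, and then give the counterexample.

\subsection{Main theorem}

Let $0<T<\infty$ and $\varrho\in H^\infty$. Given scalar functions $G,g$ and a vector field $J$ on $\R^d\times[0,T]$, we consider the problems
\begin{align}
\partial_t\rho&=\dv(G\nabla\rho)+J\cdot\nabla\rho+\rho+g,&\rho(0)&=\varrho,\label{eq:1}\\
\partial_t\rho&=\dv(G\nabla\rho)-\dv(J\rho)+\rho+g,&\rho(0)&=\varrho.\label{eq:2}
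\end{align}
Both have the form
\begin{equation}\label{eq:L}
\partial_t\rho=L\rho+g,\quad\rho(0)=\varrho,\qquad Lu:=\dv(G\nabla u+au)+b\cdot\nabla u+cu,
\end{equation}
with $(a,b,c)=(0,J,1)$ and $(-J,0,1)$ respectively. The formal adjoint $L^*$ has the same form, with coefficients $(G,-b,-a,c)$. The class $\Gamma_G$ and the notion of weak solution below are those of \cite{FS}.

\begin{definition}
The class $\Gamma_G$ consists of the functions $\phi\in\mathcal C^{2,1}(\R^d\times[0,T])$ such that, for every $m\geq0$, we have $\phi\in W^{1,\infty}(0,T;H^m(\R^d))$, $\intd G^2|\nabla^m\phi|^2\,dv<\infty$ for all $t\in[0,T]$, and
\begin{equation}\label{eq:cubic}
\intt\intd G^3|\nabla^m\phi|^2\,dv\,dt<\infty.
\end{equation}
The class $\Gamma_G^+$ is defined in the same way, except that \eqref{eq:cubic} is required only for $m\geq1$.
\end{definition}

\begin{definition}\label{def:weak}
A family $(\rho_t)_{t\in[0,T]}$ of signed Radon measures is a \emph{weak solution} of \eqref{eq:L} if, for all $\psi\in\Gamma_G$ and $s\in[0,T]$,
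\begin{equation}\label{eq:weak}
\intd\psi(s)\,d\rho_s=(\varrho,\psi(0))+\int_0^s(g,\psi)\,dt+\int_0^s\intd(\partial_t\psi+L^*\psi)\,d\rho_t\,dt.
\end{equation}
\end{definition}

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
The following holds for each of the problems \eqref{eq:1} and \eqref{eq:2}.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as:1}, there is a classical solution $\rho\in\mathcal C^{2,1}(\R^d\times[0,T])$ which, for every $m\geq0$, lies in $W^{1,\infty}(0,T;H^m_{loc}(\R^d))$ and satisfies
\begin{equation}\label{eq:est}
\sup_{t\in[0,T]}\|\rho(t)\|_{H^m}^2+\sum_{k=1}^{m+1}\intt\intd G|\nabla^k\rho|^2\,dv\,dt
\leq C\Big(\|\varrho\|_{H^m}^2+\intt\|g\|_{H^m}^2\,dt\Big).
\end{equation}
Here $C$ depends only on $T,d,m$ and the constants in \eqref{eq:growth}.
\item[(ii)] Under Assumptions~\ref{as:1} and~\ref{as:2}, $\rho$ is the unique weak solution, and $\rho\in\Gamma_G^+$.
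\item[(iii)] If moreover $\intt\intd G^3(\varrho^2+g^2)\,dv\,dt<\infty$, then $\rho\in\Gamma_G$.
\end{enumerate}
\end{theorem}

\subsection{Assumptions}

\begin{assumption}\label{as:1}
The functions $G\geq0$, $J$ and $g$ are smooth in $v$ for each $t$ and continuous in $t$ for each $v$. We have $g\in L^\infty(0,T;H^m(\R^d))$ for all $m$. On $\R^d\times[0,T]$,
\begin{equation}\label{eq:growth}
\begin{aligned}
|\nabla G|&\leq C\sqrt G\,(1+\sqrt G),&\qquad|\nabla^kG|&\leq C_k(1+G)\quad(k\geq2),\\
|J|&\leq C\sqrt G,&|\nabla^kJ|&\leq C_k(1+\sqrt G)\quad(k\geq1).
\end{aligned}
\end{equation}
\end{assumption}

\begin{assumption}\label{as:2}
There is a Lipschitz function $q:\R^d\to[1,\infty)$ with $C^{-1}q^2\leq1+G\leq Cq^2$ on $\R^d\times[0,T]$. For every $m\geq0$,
\begin{equation}\label{eq:data}
\sup_{t\in[0,T]}\intd(1+G^2)\big(|\nabla^m\varrho|^2+|\nabla^mg|^2\big)\,dv<\infty.
\end{equation}
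\end{assumption}

\begin{remark}\label{rem:compare}
These hypotheses follow from the three assumptions of \cite[Sections 2.2 and 3.4]{FS}. The first of those is Assumption~\ref{as:1} with H\"older continuity in time in place of continuity. The second asks for sequences $R_i,n_i\to\infty$ such that $G\leq n_i$ for $|v|<R_i$, and such that $G(v,t)$ is uniformly comparable to $1+G(R_iv/|v|,t)$ for $R_i-1\leq|v|<R_i$. We do not use it.

The third consists of \eqref{eq:data} and the existence of smooth, time-independent functions $Q_i\geq0$ on the cubes $[-n_i^2,n_i^2]^d$ such that, uniformly in $i$ and $t$,
\[
|\nabla Q_i|\leq C(1+\sqrt{Q_i}),\qquad C^{-1}(1+\widetilde G_i)\leq1+Q_i\leq C(1+\widetilde G_i).
\]
Here the $\widetilde G_i$ are truncations of $G$ that agree with $G$ on any given ball once $i$ is large. The functions $\sqrt{1+Q_i}$ are then uniformly Lipschitz on their cubes, so $q:=\limsup_i\sqrt{1+Q_i}$ is as required in Assumption~\ref{as:2}.
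\end{remark}

\subsection{A counterexample at order zero}\label{sec:counter}

In \cite{FS} the conclusion $\rho\in\Gamma_G$ is stated without the extra hypothesis in (iii). To see that this fails, take
\[
G=1+|v|^2,\qquad p=3+\tfrac d2,\qquad\varrho=G^{-p/2},\qquad g=0.
\]
Then $G\nabla\varrho=-pv\varrho$. Hence $\rho=e^{(1-pd)t}\varrho$ solves \eqref{eq:1} with $J=pv$, and $\rho=e^t\varrho$ solves \eqref{eq:2} with $J=-pv$.

Assumption~\ref{as:1} is clear. Assumption~\ref{as:2} holds with $q=\sqrt G$, since $G^2|\nabla^m\varrho|^2\leq C_mG^{-1-d/2}$. The assumptions of \cite{FS} also hold in their original form. Indeed, we may take $R_i=i+1$, $n_i=1+R_i^2$ and $Q_i=\widetilde G_i$; the last choice is the one given in \cite[Section 3.4]{FS} for coefficients with $|\nabla G|\leq C(1+\sqrt G)$.

Both solutions lie in $\X$, so they are weak solutions by Lemma~\ref{lem:unique}(a) below. But $G^3\varrho^2=(1+|v|^2)^{-d/2}$ is not integrable, so neither solution lies in $\Gamma_G$.

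\section{Proof of the main theorem by saturation and conjugation}\label{sec:proof}

\subsection{Admissible operators}

Put $\Lambda:=\sqrt{1+G}$. We call the operator $L$ in \eqref{eq:L} \emph{admissible} if $G\geq0$ and
\begin{equation}\label{eq:adm}
G\in S(\Lambda^2),\quad a,b\in S(\Lambda),\quad c\in S(1),\qquad
|\nabla G|\leq C\sqrt G\,\Lambda,\quad|a|+|b|\leq C\sqrt G.
\end{equation}
The constants in \eqref{eq:adm} are called the constants of $L$.

Under Assumption~\ref{as:1}, the operators in \eqref{eq:1} and \eqref{eq:2} are admissible and $g\in\X$. Only the dependence on time needs a comment. The $H^m$ bounds on $g$ extend from almost every $t$ to every $t$, by weak compactness and pointwise continuity. Since $|\nabla\log(1+G)|\leq C$ and $G(0,\cdot)$ is bounded, $G$ is locally bounded on $\R^d\times[0,T]$. So are all spatial derivatives of $G,J,g$, by \eqref{eq:growth} and Sobolev embedding. By the Arzel\`a--Ascoli theorem, pointwise continuity in $t$ then implies that $G,J,g$ are regular.

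From now on $L$ is any admissible operator and $g\in\X$. We prove the theorem for \eqref{eq:L}.

\begin{lemma}\label{lem:stable}
The following operators are admissible.
\begin{enumerate}
\item[(a)] The adjoint $L^*$.
\item[(b)] For $n\geq1$, the operator $L_n$ with coefficients $(\theta_nG,\theta_na,\theta_nb,\theta_nc)$, where $\theta_n:=n/(n+G)$. Its constants do not depend on $n$, and its diffusion coefficient $G_n:=\theta_nG$ is at most $n$.
\item[(c)] The operator $L_W:u\mapsto WL(u/W)$, where $W=W(v)>0$ is smooth and $\xi:=\nabla\log W\in S(1/\Lambda)$. Its diffusion coefficient is $G$, and its constants depend only on $d$ and on those of $L$ and $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditions \eqref{eq:adm} are unchanged when $(a,b)$ is replaced by $(-b,-a)$.

(b) We have $n+G\in S(n+G)$, hence $\theta_n\in S(\theta_n)$, uniformly in $n$. Also $\theta_n\leq1$, so $\theta_n\Lambda^2\leq\Lambda_n^2:=1+G_n$. The product rule in \eqref{eq:rules} now gives the three memberships in \eqref{eq:adm}. Finally,
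\[
|\nabla G_n|=\theta_n^2|\nabla G|\leq C\sqrt{G_n}\,\Lambda_n,\qquad\theta_n(|a|+|b|)\leq C\sqrt{G_n}.
\]

(c) Conjugation by $W$ replaces $\nabla$ with $\nabla-\xi$. Thus $L_W$ has coefficients
\[
\big(G,\ \ a-G\xi,\ \ b-G\xi,\ \ c+G|\xi|^2-(a+b)\cdot\xi\big).
\]
By \eqref{eq:rules}, $G\xi\in S(\Lambda)$ and the last coefficient lies in $S(1)$. Moreover $|G\xi|\leq CG/\Lambda\leq C\sqrt G$.
\end{proof}

We shall also use the expanded form
\begin{equation}\label{eq:expanded}
L=G\Delta+B\cdot\nabla+\gamma,\qquad B=\nabla G+a+b\in S(\Lambda^2),\quad\gamma=c+\dv a\in S(\Lambda),
\end{equation}
and its consequence
\begin{equation}\label{eq:crude}
|\nabla^mLu|\leq C\Lambda^2\sum_{j\leq m+2}|\nabla^ju|.
\end{equation}

\subsection{The energy inequality}

\begin{lemma}\label{lem:energy}
Suppose that $G$ is bounded. Fix a time and $u\in H^\infty$, and put $D_j:=\intd G|\nabla^{j+1}u|^2\,dv$. Then for every $k\geq0$,
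\[
2(\nabla^kLu,\nabla^ku)\leq-D_k+C\Big(\|u\|_{H^k}^2+\sum_{j<k}D_j\Big),
\]
where $C$ depends only on $d$, $k$ and the constants of $L$, and not on $\sup G$.
\end{lemma}

\begin{proof}
Set $A:=\sqrt G\,|\nabla^{k+1}u|$ and $F:=|u|+\Lambda\sum_{j=1}^k|\nabla^ju|$. Then
\[
\|A\|^2=D_k,\qquad\|F\|^2\leq C\Big(\|u\|_{H^k}^2+\sum_{j<k}D_j\Big).
\]
Let $z=\partial^\nu u$ with $|\nu|=k$. The coefficients and their derivatives are bounded, so we may integrate by parts:
\[
(Lz,z)=\intd\big(-G|\nabla z|^2+z\,(b-a)\cdot\nabla z+cz^2\big)\,dv\leq-\intd G|\nabla z|^2\,dv+C\intd(A+F)F\,dv.
\]
The commutator $\partial^\nu Lu-Lz$ vanishes if $k=0$. If $k\geq1$, apply the Leibniz rule to \eqref{eq:expanded}. Derivatives of $u$ of order $k+1$ are multiplied only by first derivatives of $G$, and $u$ itself only by a derivative of $\gamma$. Therefore
\[
|\partial^\nu Lu-Lz|\leq C\Big(|\nabla G|\,|\nabla^{k+1}u|+\Lambda^2\sum_{j=1}^k|\nabla^ju|+\Lambda|u|\Big)\leq C\Lambda(A+F),
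\qquad\text{while}\quad\Lambda|z|\leq F.
\]
Summing over the entries $z$ of $\nabla^ku$, we obtain in both cases
\[
(\nabla^kLu,\nabla^ku)\leq-\|A\|^2+C\intd(A+F)F\,dv\leq-\tfrac12\|A\|^2+C\|F\|^2.\qedhere
\]
\end{proof}

\subsection{Classical solutions by letting \texorpdfstring{$n\to\infty$}{n tend to infinity}}

The next proposition contains part (i) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:exist}
For every admissible $L$, $\varrho\in H^\infty$ and $g\in\X$, problem \eqref{eq:L} has a classical solution $\rho\in\X$ with $\partial_t\rho$ regular. It satisfies \eqref{eq:est}, with $C$ depending only on $T,d,m$ and the constants of $L$.
\end{proposition}

\begin{proof}
Let $P_n$ be the orthogonal projection of $L^2(\R^d)$ onto the functions whose Fourier transform is supported in the ball of radius $n$. It commutes with derivatives, and all Sobolev norms are equivalent on its range. By Plancherel's theorem, and by \eqref{eq:crude} for $L_n$,
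\begin{equation}\label{eq:Pn}
\|(1-P_n)h\|_{H^m}\leq n^{-2}\|h\|_{H^{m+2}},\qquad\|L_nh\|_{H^m}\leq Cn\|h\|_{H^{m+2}}.
\end{equation}
For fixed $n$, the operators $P_nL_n(t)$ are thus uniformly bounded on $P_nL^2$. They are strongly continuous in $t$ by dominated convergence. Picard iteration gives a Lipschitz curve $u_n:[0,T]\to P_nL^2$ solving the linear integral equation
\begin{equation}\label{eq:ode}
u_n=P_nU_n,\qquad U_n(t):=\varrho+\int_0^t(L_nu_n+g)\,ds.
\end{equation}

For almost every $t$ we have $\frac{d}{dt}\|\nabla^ku_n\|^2=2(\nabla^k(L_nu_n+g),\nabla^ku_n)$, because $P_nu_n=u_n$. Lemma~\ref{lem:energy} for $L_n$, with $D_j=\intd G_n|\nabla^{j+1}u_n|^2\,dv$, gives
\[
\frac{d}{dt}\|\nabla^ku_n\|^2+D_k\leq C\|\nabla^ku_n\|^2+\|\nabla^kg\|^2+C\sum_{j<k}\big(\|\nabla^ju_n\|^2+D_j\big).
\]
The last sum is empty for $k=0$, and for $k\geq1$ its time integral is controlled by the estimate of order $k-1$. By Gr\"onwall's lemma and induction on $k$, \eqref{eq:est} holds with $u_n,G_n$ in place of $\rho,G$, uniformly in $n$.

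It follows from \eqref{eq:Pn} that $\|U_n(t)\|_{H^{m+2}}\leq Cn$, and hence that
\begin{equation}\label{eq:close}
\sup_t\|U_n(t)-u_n(t)\|_{H^m}\leq C/n\qquad\text{for every }m.
\end{equation}
By Sobolev embedding, each $\nabla^ku_n$ and $\nabla^kU_n$ is bounded uniformly in $n$. By \eqref{eq:crude} and $G_n\leq G$, each $\partial_t\nabla^kU_n=\nabla^k(L_nu_n+g)$ is locally bounded uniformly in $n$. The Arzel\`a--Ascoli theorem gives a subsequence of $U_n$ that converges to a regular function $\rho$, locally uniformly on $\R^d\times[0,T]$ together with all spatial derivatives.

In the same sense $u_n\to\rho$, by \eqref{eq:close}, and $\theta_n\to1$. So \eqref{eq:ode} becomes $\rho(t)=\varrho+\int_0^t(L\rho+g)\,ds$, and the integrand is regular. Fatou's lemma gives \eqref{eq:est}, and in particular $\rho\in\X$.
\end{proof}

\subsection{Weighted estimates by conjugation}

For the rest of Section~\ref{sec:proof}, let $q$ be as in Assumption~\ref{as:2}. Put $w:=q*\eta$, where $\eta\in\mathcal C_c^\infty(\R^d)$ is a probability density. Since $q\geq1$ is Lipschitz, we have $w\geq1$, $|w-q|\leq C$ and $\nabla w\in S(1)$. Hence $w$ is comparable to $\Lambda$, and $r+w\in S(r+w)$ uniformly in $r\geq0$. By \eqref{eq:rules},
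\begin{equation}\label{eq:logw}
\nabla\log(r+w)=\frac{\nabla w}{r+w}\in S(1/\Lambda)\qquad\text{uniformly in }r\geq0.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $N\in\{2,3\}$, and suppose that $w^N\varrho\in H^\infty$ and $w^Ng\in\X$. Then \eqref{eq:L} has a classical solution $\rho\in\X$, which lies in $\Gamma_G^+$ if $N=2$ and in $\Gamma_G$ if $N=3$.
\end{lemma}

\begin{proof}
Let $W=w^N$. By \eqref{eq:logw} and Lemma~\ref{lem:stable}(c), $L_W$ is admissible. Proposition~\ref{prop:exist} gives a solution $u\in\X$ of
\begin{equation}\label{eq:conj}
\partial_tu=L_Wu+Wg,\qquad u(0)=W\varrho,
\end{equation}
with $\Lambda\nabla^ju\in L^2(\R^d\times(0,T))$ for all $j\geq1$. Then $\rho:=u/W$ solves \eqref{eq:L}. Since $1/W\in S(\Lambda^{-N})$ and $\nabla(1/W)=-(\nabla\log W)/W\in S(\Lambda^{-N-1})$, the Leibniz rule gives
\[
\Lambda^N|\rho|\leq C|u|,\qquad\Lambda^{N+1}|\nabla^m\rho|\leq C\Big(|u|+\Lambda\sum_{j=1}^m|\nabla^ju|\Big)\quad(m\geq1).
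\]
Consequently
\[
\sup_t\|\Lambda^N\nabla^m\rho\|<\infty\quad(m\geq0),\qquad\intt\|\Lambda^{N+1}\nabla^m\rho\|^2\,dt<\infty\quad(m\geq1).
\]
These contain the required weighted bounds. The first one and \eqref{eq:crude} also show that $\rho$ and $\partial_t\rho=L\rho+g$ lie in $\X$. Thus $\rho\in\mathcal C^{2,1}\cap W^{1,\infty}(0,T;H^m(\R^d))$ for every $m$.
\end{proof}

\subsection{Uniqueness by duality}

\begin{lemma}\label{lem:unique}
\textup{(a)} Every classical solution $\rho\in\X$ of \eqref{eq:L} is a weak solution.

\textup{(b)} There is at most one weak solution.
\end{lemma}

\begin{proof}
(a) Let $\psi\in\Gamma_G$. Each $\Lambda^2\nabla^j\psi$ lies in $L^2(\R^d)$ at every time, and also in $L^2(\R^d\times(0,T))$. The identity $(Lh,\psi)=(h,L^*\psi)$ holds for $h\in\mathcal C_c^\infty(\R^d)$. By \eqref{eq:crude} for $L$ and $L^*$, both sides are continuous in $h\in H^2$, so it holds for $h=\rho(t)$. The same bounds show that
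\[
\partial_t(\rho\psi)=(L\rho+g)\psi+\rho\,\partial_t\psi
\]
is integrable on $\R^d\times(0,s)$. Integrating it gives \eqref{eq:weak}.

(b) Fix $s\in(0,T]$ and $\phi\in\mathcal C_c^\infty(\R^d)$. By Lemma~\ref{lem:stable}(a), the operator $L^*(s-t)$ is admissible on $[0,s]$. Apply Lemma~\ref{lem:weight} to it with $N=3$, initial datum $\phi$ and no source, and reverse time. This gives a function $\psi$ of class $\Gamma_G$ on $[0,s]$ with
\[
\partial_t\psi+L^*\psi=0,\qquad\psi(s)=\phi.
\]
For $t>s$ set $\psi(t):=\phi-(t-s)L^*(s)\phi$. This extension is smooth, is supported in $\operatorname{supp}\phi$, and matches $\psi$ and $\partial_t\psi$ at $t=s$. Hence $\psi\in\Gamma_G$ on $[0,T]$. For any weak solution, \eqref{eq:weak} now reads
\[
\intd\phi\,d\rho_s=(\varrho,\psi(0))+\int_0^s(g,\psi)\,dt.
\]
The right-hand side does not depend on the solution, and $\phi$ is arbitrary, so $\rho_s$ is determined. For $s=0$, take $\psi(t)\equiv\phi$.
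\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:exist}.

(ii) By Lemma~\ref{lem:unique}, the solution $\rho$ from (i) is the unique weak solution, and also the only classical solution in $\X$. Since $w^2\in S(\Lambda^2)$, condition \eqref{eq:data} gives $w^2\varrho\in H^\infty$ and $w^2g\in\X$. Lemma~\ref{lem:weight} with $N=2$ shows that $\rho\in\Gamma_G^+$.

(iii) For $r\geq1$ take $W=rw^3/(r+w)\leq w^3$. By \eqref{eq:logw}, $L_W$ is admissible with constants independent of $r$. For fixed $r$, both $W/w^2$ and $1/W$ lie in $S(1)$. Hence Proposition~\ref{prop:exist} applies to \eqref{eq:conj}, and its solution $u$ satisfies $u/W\in\X$, so that $u/W=\rho$. Estimate \eqref{eq:est} for $u$ with $m=0$ gives
\[
\sup_t\|W\rho(t)\|^2\leq C\Big(\|w^3\varrho\|^2+\intt\|w^3g\|^2\,dt\Big).
\]
The right-hand side is finite by hypothesis and does not depend on $r$. Letting $r\to\infty$ yields $\sup_t\|w^3\rho(t)\|<\infty$, which implies \eqref{eq:cubic} for $m=0$.
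\end{proof}

\section{Consequences for CBO}

The correction at order zero does not affect the smoothness of CBO solutions. To see this, we freeze the consensus point as in \cite[Section 4]{FS}.

Let $\sigma>0$, and let $e^{-\alpha f}$ and $ve^{-\alpha f}$ be bounded and continuous. Let $(\rho_t)$ be a narrowly continuous curve of probability measures that solves \eqref{eq:cbo} in the sense of Definition~\ref{def:weak}. Suppose that its initial density satisfies $(1+|v|^2)\nabla^m\varrho\in L^2(\R^d)$ for all $m$. Then $t\mapsto v_\alpha(\rho_t)$ is continuous, and \eqref{eq:cbo} is problem \eqref{eq:L} with
\[
G=\tfrac{\sigma^2}{2}|v-v_\alpha(\rho_t)|^2,\qquad a=(\lambda+\sigma^2)(v-v_\alpha(\rho_t)),\qquad b=0,\qquad c=g=0.
\]
This operator is admissible, and Assumption~\ref{as:2} holds with $q=1+|v|$. By Section~\ref{sec:proof}, $(\rho_t)$ has a density in $\Gamma_G^+$ that solves \eqref{eq:cbo} classically. This is the regularity needed for the local Harnack argument by which positivity is obtained in \cite[Section 4.2]{FS}. If also $|v|^3\varrho\in L^2(\R^d)$, the density lies in $\Gamma_G$.

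\end{document}
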